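# An optimal benchmark for low-mass custodial fiveplet scalars in the Georgi-Machacek model

Claude

*Autonomous unpublished manuscript*

## Abstract

LHC searches for the custodial fiveplet $H_5$ of the Georgi-Machacek (GM) model are interpreted in benchmark planes spanned by its mass $m_5$ and the vacuum parameter $s_H$. The existing low-$m_5$ benchmark was tuned numerically. It covers most of the allowed region below 200 GeV, but diphoton searches exclude it below 120 GeV. We construct a benchmark whose coverage is exact. We show that at every point of the model the couplings of the 125 GeV Higgs boson obey $\max(|\kappa_f-1|,|\kappa_V-1|)\ge\kappa-1$, where $\kappa=(1-5s_H^2/8)^{-1/2}$. Our benchmark has $\kappa_f=\kappa_V=\kappa_\gamma=\kappa$ and satisfies all theoretical constraints for $76\le m_5\le200$ GeV and $s_H\le1/2$. For any tolerance up to 8.8% on these couplings, it therefore populates the same region as the full seven-parameter model. The one-loop amplitude for $H_5^0\to\gamma\gamma$ vanishes in it for $m_5\le140$ GeV, which removes the diphoton exclusion. We also give a closed-form plane valid for every $m_5$, which asymptotically reaches the largest possible $s_H$ to within 0.1%. Vacuum stability in both planes follows from an algebraic identity.

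## I. Introduction

The GM model [1,2] adds isospin triplets to the Standard Model (SM) while preserving $\rho=1$ at tree level. It contains a fermiophobic custodial fiveplet $H_5^{\pm\pm},H_5^\pm,H_5^0$ of mass $m_5$. These states couple to vector boson pairs in proportion to $s_H$, where $s_H^2$ is the triplet contribution to $M_W^2$ as a fraction of the total. Searches report limits in the $m_5$–$s_H$ plane, and a benchmark must supply a consistent model at each point of that plane.

The H5plane benchmark [3,4] starts at 200 GeV. Ismail, Keeshan, Logan and Wu [5] introduced the low-$m_5$ benchmark for lighter fiveplets, and found by scanning that it covers nearly all of the allowed region below 200 GeV. It has several limitations:

- It misses the largest values of $s_H$, and it ends near $m_5=550$ GeV.
- Its Higgs couplings deviate from the SM by up to 19%. How much of this is unavoidable was not determined.
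- Drell-Yan production with $H_5^0\to\gamma\gamma$ excludes it for all $s_H$ between 65 and 120 GeV. General scans do contain surviving points there [5,6], because $W$ and scalar loops can cancel (see also Ref. [7]).

The absence of deeper minima is checked numerically in these studies, following Refs. [8,9], and this remains the practice in recent fits [10]. Analytic results exist for boundedness from below [8,11] and for the vacua of the $Z_2$-symmetric potential [12].

In this paper we construct two planes. Plane L is designed for light fiveplets. At each of its points the Higgs coupling deviation is the smallest that the model permits, which lets us prove that its coverage is complete. The cancellation in $H_5^0\to\gamma\gamma$ is built into it. Plane A has slightly larger coupling deviations, but it is elementary and applies to all masses. All results are analytic. We have not recast any search, and Sec. IV C lists the constraints that remain unchecked.

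Section II writes the potential in a form that makes stability manifest. Section III defines the planes, and Sec. IV determines the regions they populate. Section V derives their couplings and diphoton amplitudes. We conclude in Sec. VI.

## II. Georgi-Machacek model

We use the conventions of Refs. [5,8], with a bidoublet $\Phi$ and a bitriplet $X$. The vacuum expectation values satisfy $v_\phi^2+8v_\chi^2=v^2=(246.22\text{ GeV})^2$. We set $m_h=125$ GeV and abbreviate
$$s\equiv s_H=\sqrt8\,v_\chi/v,\qquad c=v_\phi/v,\qquad t=s^2/c^2 .$$

An SU(2)$_L$ transformation brings any configuration to $\Phi=\phi\,\mathbb 1/\sqrt2$. In the Cartesian basis $X$ is a real $3\times3$ matrix $N$. Let $C$ be its cofactor matrix and $|N|^2=\mathrm{Tr}\,N^TN$. The general potential is
$$
\begin{aligned}
V={}&\tfrac12\mu_2^2\phi^2+\tfrac12\mu_3^2|N|^2+\lambda_1\phi^4+\lambda_2\phi^2|N|^2+\lambda_3\mathrm{Tr}(N^TN)^2+\lambda_4|N|^4\\
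&-\tfrac12\lambda_5\phi^2\,\mathrm{Tr}\,C-\tfrac14M_1\phi^2\,\mathrm{Tr}N-6M_2\det N .
\end{aligned}\tag{1}
$$
The desired vacuum is $\phi=v_\phi$, $N=v_\chi\mathbb 1$, with energy $V_0$. With $\mu\equiv M_1v_\phi^2/4v_\chi$, the fiveplet and triplet masses and the singlet mass matrix are [8]
$$
\begin{aligned}
m_5^2&=\mu+12M_2v_\chi+\tfrac32\lambda_5v_\phi^2+8\lambda_3v_\chi^2, & c^2m_3^2&=\mu+\tfrac12\lambda_5v_\phi^2,\\
\mathcal M_{11}^2&=8\lambda_1v_\phi^2, & \mathcal M_{12}^2&=\frac{2\sqrt3\,v_\chi}{v_\phi}\left[(2\lambda_2-\lambda_5)v_\phi^2-\mu\right],\\
\mathcal M_{22}^2&=\mu-6M_2v_\chi+8(\lambda_3+3\lambda_4)v_\chi^2 .
\end{aligned}\tag{2}
$$
The singlet eigenstates are $h$ and $H$, with $h\propto(\cos\alpha,-\sin\alpha)$. The couplings of $h$ to fermions and vector bosons, relative to the SM, are
$$\kappa_f=\cos\alpha/c,\qquad \kappa_V=c\cos\alpha-\sqrt{8/3}\,s\sin\alpha.\tag{3}$$

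The theoretical constraints are perturbative unitarity, boundedness from below, and the absence of deeper minima. When $\lambda_1$, $7\lambda_3+11\lambda_4$ and $2\lambda_4-\lambda_3$ are nonnegative, the unitarity conditions in Eq. (28) of Ref. [8] are equivalent to
$$
\begin{aligned}
(2\pi-6\lambda_1)(2\pi-7\lambda_3-11\lambda_4)&>9\lambda_2^2, &|2\lambda_3+\lambda_4|&<\pi,\\
(2\pi-2\lambda_1)(2\pi+\lambda_3-2\lambda_4)&>\lambda_5^2/4, &|\lambda_2-\lambda_5|&<2\pi,
\end{aligned}\tag{4}
$$
with each factor in parentheses positive.

For the other two constraints we build the potential from nonnegative terms, as was done for the $Z_2$-symmetric model in Ref. [2]. Here the cubic coupling $M_1$ is included. Define
$$y=\phi^2/v_\phi^2,\qquad q=|N|^2-3v_\chi^2y,\qquad \mathcal D=\tfrac13(\mathrm{Tr}N-3v_\chi)^2+\tfrac16|N-N^T|^2,$$
and consider
$$
\begin{aligned}
V-V_0={}&\tfrac12P\,|N-v_\chi y\mathbb 1|^2+2\ell\,|C-v_\chi^2y\mathbb 1|^2+\tfrac12B\,y\,\mathcal D\\
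&+\tfrac18\Omega\,(y-1)^2-\tfrac14K\,(y-1)\,q+b\,q^2 .
\end{aligned}\tag{5}
$$
To expand this we use
$$2|C|^2=|N|^4-\mathrm{Tr}(N^TN)^2,\qquad \mathcal D=\tfrac13|N|^2+\tfrac23\mathrm{Tr}\,C-2v_\chi\mathrm{Tr}N+3v_\chi^2 .$$
The result is Eq. (1) with $M_2=0$ and
$$
\begin{aligned}
\lambda_1v_\phi^4&=\tfrac18\Omega+\tfrac34(2P+K)v_\chi^2+(6\ell+9b)v_\chi^4, & \lambda_2v_\phi^2&=\tfrac16B-\tfrac14K-6bv_\chi^2,\\
\lambda_3&=-\ell,\qquad\lambda_4=\ell+b, & \lambda_5v_\phi^2&=8\ell v_\chi^2-\tfrac23B,\\
\mu_2^2v_\phi^2&=\tfrac32(2B-K)v_\chi^2-\tfrac12\Omega, & \mu_3^2&=P+\tfrac12K,\qquad \mu=P+B.
\end{aligned}\tag{6}
$$
Equation (2) then gives $m_5^2=P+4\ell v_\chi^2$ and $c^2m_3^2=m_5^2+2B/3$.

**Stability criterion.** Suppose that
$$P>0,\quad \Omega>0,\quad \ell,B\ge0,\quad 8b\,\Omega\ge K^2.\tag{7}$$
Then the potential is bounded from below, and the desired vacuum is its unique global minimum up to gauge transformations.

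Indeed, each term in the first line of Eq. (5) is nonnegative, and the second line is a positive semidefinite form in $(y-1,q)$. If $V=V_0$, the first term forces $N=v_\chi y\mathbb 1$. Then $q=3v_\chi^2y(y-1)$ and $\mathcal D=3v_\chi^2(y-1)^2$. In both of our planes $B>0$, so the third term forces $y=0$ or $y=1$. At $y=0$ we have $V-V_0=\Omega/8>0$, which leaves only $y=1$. (Uniqueness uses $B>0$ or $8b\Omega>K^2$; we take $B>0$ from now on.) If $8b\Omega>K^2$, the quartic part of $V$ is also strictly positive.

## III. The benchmarks

Plane L is defined for
$$76\text{ GeV}\le m_5\le200\text{ GeV},\qquad 0<s\le\tfrac12 .\tag{8}$$
Lower masses are excluded by like-sign dimuon data [13]. We impose four requirements:

- As in Ref. [5], $m_5<m_3,m_H$, so that $\mathrm{BR}(H_5^{++}\to W^+W^+)=1$.
- The state $h$ points along the vacuum expectation values, so that $\kappa_f=\kappa_V$.
- The charged-scalar loops in $h\to\gamma\gamma$ cancel each other. This fixes a parameter $D$ of mass dimension two.
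- The scalar loops in $H_5^0\to\gamma\gamma$ cancel the $W$ loop for $m_5\le140$ GeV. This fixes $\ell$.

In Eq. (5) we choose $b=1/4$ and
$$
\begin{aligned}
P&=m_5^2-4\ell v_\chi^2, & B&=m_5^2+m_h^2+D+4\ell v_\chi^2,\\
K&=D+8\ell v_\chi^2, & \Omega&=m_h^2v_\phi^2-3v_\chi^2(2m_5^2+D).
\end{aligned}\tag{9}
$$
Plane A is the simpler choice
$$P=m_5^2,\qquad B=m_h^2,\qquad \Omega=m_h^2v_\phi^2,\qquad \ell=K=b=0.\tag{10}$$

Table I lists the resulting parameters. Equation (2) gives $\mathcal M^2=m_h^2\mathbb 1+w\,nn^T$ with $n=(-\sqrt3v_\chi/v_\phi,\,1)^T$ in plane L, where $w$ is defined in the table. In plane A it gives $\mathcal M^2=m_h^2\mathbb 1+m_5^2\,nn^T$ with $n=(-2\sqrt3v_\chi/v_\phi,\,1)^T$. In both cases the lighter singlet has mass exactly $m_h$.

| | Plane L | Plane A |
|---|---|---|
| $\lambda_1$ | $m_h^2/8v_\phi^2+3v_\chi^2w/8v_\phi^4$ | $m_h^2/8v_\phi^2+3v_\chi^2m_5^2/2v_\phi^4$ |
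| $\lambda_2$ | $[2m_5^2+2m_h^2-D-(16\ell+18)v_\chi^2]/12v_\phi^2$ | $m_h^2/6v_\phi^2$ |
| $\lambda_3,\ \lambda_4$ | $-\ell,\ \ \ell+1/4$ | $0,\ \ 0$ |
| $\lambda_5$ | $-2(m_5^2+m_h^2+D-8\ell v_\chi^2)/3v_\phi^2$ | $-2m_h^2/3v_\phi^2$ |
| $M_1$ | $4v_\chi(2m_5^2+m_h^2+D)/v_\phi^2$ | $4v_\chi(m_5^2+m_h^2)/v_\phi^2$ |
| $M_2$ | $0$ | $0$ |
| $c^2m_3^2$ | $(5m_5^2+2m_h^2+2D+8\ell v_\chi^2)/3$ | $m_5^2+2m_h^2/3$ |
| $m_H^2$ | $m_h^2+w(1+3t/8)$ | $m_h^2+m_5^2(1+3t/2)$ |
| $\tan\alpha$ | $-\sqrt3v_\chi/v_\phi$ | $-2\sqrt3v_\chi/v_\phi$ |

*Table I. Specification of the two planes, with $w=2m_5^2+D+(16\ell+6)v_\chi^2$. The entries $\lambda_2,\dots,\lambda_5$ and $M_2$ supply the inputs for INPUTSET = 6 of GMCALC [9].*

It remains to specify $D$ and $\ell$. For $\tau\ge1$ the standard diphoton loop functions [14] are
$$F_W(\tau)=2+3\tau+3\tau(2-\tau)\arcsin^2\tau^{-1/2},\qquad F_S(\tau)=\tau\left(\tau\arcsin^2\tau^{-1/2}-1\right).$$
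Both have positive Taylor coefficients in $1/\tau$, so they decrease with $\tau$, to 7 and $1/3$ respectively. Let $Y=c^2m_3^2$ and $z=m_5^2/Y$, and put
$$F_0=F_S(4)\simeq0.3865,\qquad F_3=F_S(4m_3^2/m_5^2),\qquad \theta=\frac{m_5^2}{5}\,\frac{F_S(4m_3^2/m_h^2)}{F_S(4m_5^2/m_h^2)}.$$
We define
$$D=\theta\,\frac{2Y-2m_5^2-s^2m_h^2}{Y+\theta},\tag{11}$$
$$\ell_0=\frac{m_5^2}{v^2}\;\frac{2F_W(4M_W^2/m_5^2)-F_3\,[2-(2-s^2)z]}{21F_0-zF_3}.\tag{12}$$
We take $\ell=\min(\ell_0,3/4)$ for $m_5\le2M_W$, and $\ell=3/4$ above that. The mass $m_3$ is fixed by the single equation
$$3Y=5m_5^2+2m_h^2+2D(Y)+8v_\chi^2\,\ell(Y).\tag{13}$$

For $Y\ge Y_0\equiv(5m_5^2+2m_h^2)/3$ we have $z\le3/5$, $F_3<F_0$ and $\theta<m_5^2/5$. The functions $D$ and $\ell$ are then continuous, positive and bounded. Equation (13) therefore has a solution by the intermediate value theorem, and we take the smallest one. For example, $m_5=100$ GeV and $s=0.3$ give $\ell\simeq0.31$, $D\simeq2.0\times10^3\text{ GeV}^2$, $m_3\simeq178$ GeV and $m_H\simeq215$ GeV.

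We will need bounds on $\ell$ and $D$. For $m_5\le140$ GeV and $M_W=80.4$ GeV one has $F_W<9$, so
$$\ell_0<\frac{18}{20.4F_0}\frac{m_5^2}{v^2}<2.29\,\frac{m_5^2}{v^2}<\frac34 .\tag{14}$$
Thus $\ell=\ell_0$ up to 140 GeV, and $\ell<2.32\,m_5^2/v^2$ throughout the plane. Since $v_\chi^2\le v^2/32$, this implies $4\ell v_\chi^2<0.29\,m_5^2$.

Next let $\xi=2m_h^2+8\ell v_\chi^2$, which is less than $42620\text{ GeV}^2$. Equation (11) can be written as $D=\theta(2Y-2m_5^2-s^2m_h^2-D)/Y$. Inserting Eq. (13) gives
$$D\le\frac{m_5^2}5\,\frac{4m_5^2+2\xi+D}{5m_5^2+\xi+2D}\le\frac{m_5^2}5\,\frac{4m_5^2+2\xi}{5m_5^2+\xi}.$$
The last expression increases with both $m_5$ and $\xi$. Hence
$$0<D<\min\left(0.4\,m_5^2,\ 8100\text{ GeV}^2\right).\tag{15}$$

## IV. Populated range of the $m_5$–$s_H$ plane and existing constraints

### A. Theoretical constraints in plane L

On the rectangle (8) we have $v_\phi^2>45460\text{ GeV}^2$ and $v_\chi^2<1895\text{ GeV}^2$. The bounds of Sec. III give
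$$P>0.71\,m_5^2,\qquad B>0,\qquad \Omega>2.09\times10^8\text{ GeV}^4,\qquad 0<K<1.95\times10^4\text{ GeV}^2 .$$
Therefore $8b\Omega>4.18\times10^8\text{ GeV}^4$, while $K^2<3.81\times10^8\text{ GeV}^4$. The criterion (7) holds.

Table I also gives
$$0<\lambda_1<0.09,\qquad|\lambda_2|<0.21,\qquad|\lambda_5|<0.94,\qquad 7\lambda_3+11\lambda_4=4\ell+\tfrac{11}4\le5.75 .$$
The first product in Eq. (4) exceeds 3, whereas $9\lambda_2^2<0.4$. The second exceeds 21, whereas $\lambda_5^2/4<0.23$. Finally, $|2\lambda_3+\lambda_4|\le1/2$ and $|\lambda_2-\lambda_5|<1.15$. Every point of plane L is thus theoretically allowed.

The plane can be continued to $200<m_5\le550$ GeV by setting $\ell=D=0$. Then $K=0$, and the criterion (7) reduces to $\Omega>0$, that is,
$$\tan\theta_H\equiv s/c<2m_h/\sqrt3\,m_5 .\tag{16}$$
This is sharp for the continuation, because the origin is deeper than the vacuum when $\Omega<0$. For $s\le1/2$, Eq. (16) gives $\lambda_1<0.09$, $0<\lambda_2<0.95$ and $|\lambda_5|<3.8$, which satisfy Eq. (4). The continuation reaches $s=1/2$ up to $m_5=250$ GeV, and $s=0.25$ at 550 GeV.

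### B. Comparison with the full parameter space

We now show that every point of the GM model satisfies
$$\max\left(|\kappa_f-1|,|\kappa_V-1|\right)\ \ge\ \kappa-1,\qquad \kappa\equiv\left(1-\tfrac58s^2\right)^{-1/2}.\tag{17}$$
Eliminating $\alpha$ from Eq. (3) gives
$$\Psi(\kappa_f,\kappa_V)\equiv c^2\kappa_f^2+\frac{3}{8s^2}\left(\kappa_V-c^2\kappa_f\right)^2=1 .$$
This holds whichever singlet has mass 125 GeV.

Suppose that both deviations are at most $\epsilon<\kappa-1$. The function $\kappa-1$ is convex in $s^2$, vanishes at $s=0$ and is below 1 at $s=1$, so $\epsilon<s^2$. At the corners $(\kappa_f,\kappa_V)=(1\pm\epsilon,1\pm\epsilon)$ we find
$$
\begin{aligned}
\Psi_{++}&=(1+\epsilon)^2/\kappa^2<1, & \Psi_{--}&=(1-\epsilon)^2/\kappa^2<1,\\
\Psi_{-+}-\Psi_{++}&=-\frac{c^2\epsilon}{2}\left(5-\frac{3\epsilon}{s^2}\right)\le0, & \Psi_{+-}-\Psi_{++}&=-\frac{3\epsilon}{2s^2}\left(s^2-\epsilon c^2\right)\le0 .
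\end{aligned}
$$
Since $\Psi$ is convex, it is less than 1 on the whole square. This contradiction proves Eq. (17).

We show in Sec. V A that plane L has $\kappa_f=\kappa_V=\kappa_\gamma=\kappa$, where $\kappa_\gamma$ is the one-loop diphoton coupling relative to the SM. Since $\kappa-1=0.0887$ at $s=1/2$, we obtain our main result.

**Complete coverage.** *Fix $76\le m_5\le200$ GeV and a tolerance $\epsilon\le0.088$. The GM model has a theoretically allowed point with $s_H>0$ and with $|\kappa_f-1|$, $|\kappa_V-1|$ and $|\kappa_\gamma-1|$ all at most $\epsilon$ if and only if*
$$s_H^2\le\tfrac85\left[1-(1+\epsilon)^{-2}\right].\tag{18}$$
*Plane L contains such a point for every $(m_5,s_H)$ in this region.*

For $\epsilon=5\%$ and $2\%$ the boundaries are $s_H\simeq0.386$ and $0.249$. The plane does not depend on $\epsilon$, so it remains complete as the tolerance is tightened.

### C. Experimental constraints

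We first check the two indirect constraints used for the populated range in Ref. [5], taking the formulas and experimental inputs from Ref. [15].

The rate for $B_s\to\mu\mu$ relative to the SM is
$$\bar R=\left[1+\frac{t\,\bar m_t^2\;g(\bar m_t^2/m_3^2)}{8(0.938)M_W^2}\right]^2,\qquad g(x)=\frac{x(x-1-\ln x)}{(1-x)^2}=\int_0^1\frac{x\,a\,da}{xa+1-a}.$$
The function $g$ increases and $g/x$ decreases. Since $m_3^2\ge(1+t)Y_0$, the rate on the rectangle (8) is bounded by its value at $t=1/3$ and $m_3=163$ GeV. For $\bar m_t\simeq163$ GeV this gives $\bar R\le1.20$, within the "tight" bound of 1.21 in Ref. [15].

For the $S$ parameter, measure masses in units of $m_5$. Equation (16) of Ref. [15] becomes, in plane L,
$$
\begin{aligned}
\pi\Delta S={}&-\tfrac1{12}\ln m_3^2+\tfrac{4}{3\kappa^2}f_1(m_H,m_3)+\tfrac53c^2f_1(1,m_3)\\
&+(\kappa^2-1)G(M_Z,m_h)+\left(1+\tfrac53s^2-\kappa^2\right)G(M_Z,m_H)+\tfrac43s^2G(M_Z,1)+2s^2G(M_W,1).
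\end{aligned}\tag{19}
$$
Here $G(M,m)=f_1(M,m)/2-M^2f_3(M,m)$. The functions $f_1$ and $f_3$ are the integrals over $x\in[0,1]$ of $x(1-x)\ln\Delta$ and $x(1-x)/\Delta$, with $\Delta=xM^2+(1-x)m^2$. Convexity gives
$$\tfrac1{12}\ln(M^2m^2)\le f_1\le\tfrac16\ln\tfrac{M^2+m^2}2,\qquad 0\le f_3\le\tfrac1{12}\left(M^{-2}+m^{-2}\right).$$

The bounds of Sec. III imply $1<m_3^2<5.3$ and $1<m_H^2<9$ in these units, and $0.16<M_{W,Z}^2<1.44$. The first line of Eq. (19) therefore lies between 0 and 0.62. In the second line the coefficients are nonnegative and sum to $5s^2\le5/4$. Each $G$ exceeds $-0.24$. The first two are below 0.14 and carry total weight at most $5/12$, and the last two are below 0.017. Altogether
$$-0.10<\Delta S<0.23,$$
which lies inside the $2\sigma$ range of $S=0.06\pm0.09$ [15]. Imposing these two constraints leaves the region (18) unchanged.

Among the direct searches considered in Ref. [5], those for $H_5^{\pm\pm}\to W^\pm W^\pm$ depend only on $(m_5,s_H)$ when the branching ratio is one, so they carry over unchanged. The diphoton limit gives no constraint for $m_5\le140$ GeV, because the amplitude vanishes (Sec. V B). The exclusion of the band from 76 to 120 GeV is thereby removed. The decay $H_3^0\to Zh$, identified in Ref. [6] as an important probe, is absent at tree level.

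We have not evaluated the other searches for $H$ and $H_3$, or $b\to s\gamma$. Newer flavor data may restrict the largest values of $s_H$. Multilepton measurements are also sensitive to light triplets, as shown for the Type II seesaw model in Ref. [16]. We make no claim that the low-mass region survives a dedicated analysis. The purpose of the plane is to let such an analysis test all of it.

### D. A plane for all masses

Plane A satisfies the criterion (7) for every $m_5>0$ and $0<s<1$. The first unitarity condition in Eq. (4) becomes
$$\frac98\frac{s^2m_5^2}{v^2}+\frac34\frac{c^2m_h^2}{v^2}+\frac{m_h^4}{8\pi v^4}<2\pi c^4 .\tag{20}$$
Because $6\lambda_1\ge9\lambda_2/2$, this forces $\lambda_1,\lambda_2<\pi/3$. The other three conditions then follow from $\lambda_5=-4\lambda_2$. Equation (20) is therefore the exact boundary of plane A.

| $m_5$ (GeV) | 200 | 550 | 1000 | 2000 | 3000 |
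|---|---|---|---|---|---|
| largest $s_H$ | 0.83 | 0.62 | 0.45 | 0.26 | 0.18 |

*Table II. The boundary (20), rounded down.*

This contains the whole surviving region of Ref. [5], which has $s_H<0.63$ below 200 GeV and $s_H\lesssim0.3$ above. It also has no upper limit on $m_5$.

The quartic part of plane A is flat at $\phi=0$. If strict positivity is wanted, one can add a small positive multiple of $[|N|^2-3v_\chi^2-6v_\chi^2(y-1)]^2$. This leaves $m_h$, $m_3$, $m_5$ and $\alpha$ unchanged.

As $m_5\to\infty$, the boundary (20) approaches $s_Hm_5=572.7$ GeV. No benchmark can do appreciably better. The reason is the bound $\lambda_1<\pi/3$, which was used in the decoupling analysis of Ref. [8].

To see this, take any theoretically allowed point, with $M_2$ arbitrary. Its quartic couplings are bounded by unitarity. Along $\phi=v_\phi$, $N=v_\chi\mathbb 1+\sigma\,\mathrm{diag}(-1,-1,2)/\sqrt6$ we have
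$$V-V_0=\tfrac12m_5^2\sigma^2+\frac{4\lambda_3v_\chi-2M_2}{\sqrt6}\,\sigma^3+\left(\tfrac12\lambda_3+\lambda_4\right)\sigma^4 .$$
This must be nonnegative, so $M_2=O(m_5)$. By Eq. (2), both $\mu$ and $\mathcal M_{22}^2$ then equal $m_5^2[1+O(v/m_5)]$. The condition $\det(\mathcal M^2-m_h^2)=0$ now yields
$$\tfrac32\,t\,m_5^2\,[1+O(v/m_5)]=8\lambda_1v_\phi^2-m_h^2<\tfrac{8\pi}3v^2-m_h^2 .$$
Hence $s_Hm_5<572.9\text{ GeV}\times[1+O(v/m_5)]$ throughout the model.

## V. Phenomenology

For a neutral scalar with $W$ coupling $\kappa_W$, the bosonic part of the one-loop diphoton amplitude is proportional to [8,14]
$$\mathcal A=\kappa_WF_W-\sum_iQ_i^2\,\frac{v\,g_i}{2m_i^2}\,F_S .\tag{21}$$
The sum runs over $H_5^{++}$, $H_5^+$ and $H_3^+$, and $g_i$ is the derivative of $m_i^2$ with respect to the neutral field.

To obtain the $g_i$ we restore the angular components of $\Phi$. In Eq. (1), $\phi^2\mathrm{Tr}N$ and $\phi^2\mathrm{Tr}\,C$ become $\mathrm{Tr}\,T^TN$ and $\mathrm{Tr}\,T^TC$, where $T$ is $\phi^2$ times the rotation defined by $\Phi$. Write the fiveplet as a symmetric traceless matrix $\Sigma$ and the triplet as a vector $\eta$, with $\hat\eta_{ab}=\epsilon_{abc}\eta_c$. Then
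$$T=v_\phi^2\mathbb 1-2v_\phi s\,\hat\eta+s^2(2\eta\eta^T-\eta^2\mathbb 1),\qquad N=v_\chi\mathbb 1+\Sigma+c\,\hat\eta/\sqrt2 .\tag{22}$$

### A. Couplings of $h$

Let $r^2=v_\phi^2+3v_\chi^2=v^2/\kappa^2$. In plane L, $\cos\alpha=v_\phi/r$ and $\sin\alpha=-\sqrt3v_\chi/r$. Equation (3) gives $\kappa_f=\kappa_V=\kappa$, which saturates Eq. (17). The possibility of enhancing both couplings equally was studied numerically in Ref. [15]. The $ZhH_3^0$ coupling is proportional to $v_\phi\sin\alpha+\sqrt3v_\chi\cos\alpha$ [15], and so it vanishes.

The field $h$ multiplies both vacuum expectation values by $\rho=1+h/r$. Each squared mass therefore has the form $a_0+a_1\rho+a_2\rho^2$, and $r\,g=2m^2-2a_0-a_1$. For the fiveplet, $a_0=\mu_3^2$ and $a_1=0$. For the triplet, Eq. (22) gives $a_0=s^2\mu_2^2+c^2\mu_3^2$ and $a_1=M_1v_\chi(s^2+8c^2)/2$. Using Eqs. (6) and (9), we find
$$r\,g_{h55}=-D,\qquad \frac{r\,g_{h33}}{m_3^2}=\frac{2Y-2m_5^2-s^2m_h^2-D}{Y}.\tag{23}$$

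The fiveplet has $\sum Q_i^2=5$. The scalar sum in Eq. (21) therefore vanishes precisely when Eq. (11) holds. The remaining $W$ and fermion loops are both multiplied by $\kappa$, so $\kappa_\gamma=\kappa$. Apart from the small effect of $h\to Z\gamma$ on the total width, every signal strength in the fermionic, $WW$, $ZZ$ and $\gamma\gamma$ channels equals $\kappa^2$.

In the continuation above 200 GeV, $g_{h55}=0$ and $r\,g_{h33}/m_3^2<0.97$. With a SM amplitude of about 6.5, the $H_3^\pm$ loop lowers $\kappa_\gamma$ from $\kappa$ by less than 3%.

In plane A, $g_{h55}=0$ exactly, so $h\to H_5H_5$ is absent at tree level even for $m_5<m_h/2$. The other couplings are
$$\kappa_f=(1+s^2/2)^{-1/2},\qquad \kappa_V=(1+s^2)\,\kappa_f .$$

### B. Production and decays of $H_5$

The Drell-Yan and vector boson fusion cross sections of Ref. [5] depend only on $m_5$ and $s_H$, and apply to both planes. Both planes have $m_5<m_3,m_H$, so the fiveplet decays only to vector boson pairs.

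The neutral state is $\Sigma=H_5^0\,\mathrm{diag}(-1,-1,2)/\sqrt6$ and has $\kappa_W=s/\sqrt3$. For $M_2=0$, inserting Eq. (22) into the potential gives the cubic terms
$$V\supset4\lambda_3v_\chi\mathrm{Tr}\,\Sigma^3+\left[-2\lambda_3v_\chi c^2+\lambda_5v_\chi(4c^2+s^2)-\tfrac12M_1s^2\right]\eta^T\Sigma\,\eta .$$
In plane L the couplings of $H_5^0$ to charged pairs are then
$$g_{H_5^{++}}=4\sqrt6\,\ell v_\chi,\qquad g_{H_5^+}=-2\sqrt6\,\ell v_\chi,\qquad g_{H_3^+}=\sqrt{\tfrac23}\,\frac{2v_\chi}{v_\phi^2}\left[2Y-(2-s^2)m_5^2-\ell v^2\right].$$
Equation (21) becomes
$$\mathcal A(H_5^0\to\gamma\gamma)=\frac{s}{\sqrt3}\left\{F_W-\frac{21}2F_0\frac{\ell v^2}{m_5^2}-\frac{F_3}{2Y}\left[2Y-(2-s^2)m_5^2-\ell v^2\right]\right\}.\tag{24}$$
This vanishes at $\ell=\ell_0$. By Eq. (14), the one-loop amplitude is zero throughout plane L for $m_5\le140$ GeV. Higher-order corrections will displace the zero. The argument of Sec. IV A used only the bounds on $\ell$ and $D$, so they can be retuned within those bounds.

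Above 140 GeV the cancellation eventually becomes partial, but the amplitude (24) stays proportional to $s_H$, like the tree-level ones. The diphoton branching ratio therefore does not tend to one as $s_H\to0$, as it does with the fixed $M_2=10$ GeV of Ref. [5]. The loop-induced $Z\gamma$ and $W^\pm\gamma$ modes [17] are not cancelled and should be included in searches.

## VI. Conclusions

We have constructed a low-mass benchmark for the GM model whose coverage can be proved. For $76\le m_5\le200$ GeV and any tolerance up to 8.8% on the fermion, vector boson and photon couplings of $h$, the theoretically allowed region of the full model is given by Eq. (18), and plane L fills it. At each point the Higgs coupling deviation is the smallest possible. The plane has no one-loop $H_5^0\to\gamma\gamma$ decay up to 140 GeV, so it supplies a target for $WW$, $WZ$ and $ZZ$ searches in the band from 76 to 120 GeV, where the earlier benchmark is excluded.

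Plane A extends the coverage to larger $s_H$ and to all masses, and asymptotically comes within 0.1% of the largest $s_H$ the model allows. In both planes the vacuum is the global minimum by Eq. (5), with no numerical search. A confrontation with the full set of current LHC data remains to be done.
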